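\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global CR approximation by rescaling]{Global CR approximation
on Bloom-Graham model graphs by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V10; Secondary 32E30}
\keywords{CR approximation, Bloom-Graham model graphs, Gaussian kernel}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boggess and
Jupiter on the approximation of CR functions on Bloom-Graham model
graphs by entire functions. One diagonal linear map makes such a
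graph nearly flat on a large ball around any given compact set, and
then the ordinary Gaussian kernel suffices. The proof also shows
that the polynomial growth hypothesis of the theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Baouendi and Treves \cite{BT}, each point of a
generic submanifold of $\mathbb{C}^n$ has a neighbourhood on which
the continuous CR functions of the manifold are uniform limits of
entire functions. This neighbourhood cannot always be replaced by a
prescribed compact set. On the cylinder $|z|=1$ in $\mathbb{C}^2$,
for instance, integration around the circle $\{|z|=1,\ w=0\}$
separates the CR function $1/z$ from the entire functions.

More can be said about graphs. Global approximation on hypersurface
graphs is due to Boggess and Dwilewicz \cite{BD}. With Jupiter
\cite{BDJ} they extended it to hypersurfaces graphed over convex
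sets, and showed by examples that this result fails in higher
codimension. Positive results in higher codimension, under additional
geometric and analytic conditions, go back to Dwilewicz and Gauthier
\cite{DG}. (See \cite{R} for an exposition of local and global CR
approximation.) The work closest to ours is that of Boggess and
Jupiter \cite{BJ}, who introduced the following class, named after
the normal form of \cite{BG}.

\begin{definition}
Let $1\leq d\leq n-1$ and $m=n-d$, and write the points of
$\mathbb{C}^n$ as
$\zeta=(z,w)=(x+iy,\,u+iv)\in\mathbb{C}^d\times\mathbb{C}^m$.
A \emph{Bloom-Graham model graph} is a manifold
$M\subset\mathbb{C}^n$ defined by equations
\[
y_j=h_j(x_1,\ldots,x_{j-1},w),\qquad 1\leq j\leq d,
\]
in which each $h_j$ is a real $C^1$ function on
$\mathbb{R}^{j-1}\times\mathbb{C}^m$.
\end{definition}

The tangential Cauchy-Riemann equations are understood in the usual
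weak sense. Thus a continuous function $f$ on an open set
$U\subset M$ is CR if
\begin{equation}\label{eq:CR}
\int_M f\,\overline{\partial}\psi=0
\end{equation}
for every smooth $(n,m-1)$-form $\psi$ on $\mathbb{C}^n$ whose
support meets $M$ in a compact subset of $U$. We prove the following.

\begin{theorem}\label{thm:main}
Every compact subset $K$ of a Bloom-Graham model graph $M$ lies in a
compact set $K'\subset M$ with the following property: each
continuous CR function on a neighbourhood of $K'$ in $M$ is the
uniform limit on $K$ of a sequence of entire functions.
\end{theorem}

This is the main theorem of \cite{BJ}, without the hypothesis
$|Dh(x,w)|\leq C(1+|x|^N+|w|^N)$ imposed there on
$h=(h_1,\ldots,h_d)$. The core of the proof in \cite{BJ} is the
inductive construction and estimation of a special kernel, whose
exponent is a polynomial of high degree. We replace that construction
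by a linear change of coordinates (Lemma~\ref{lem:scale}). What
remains is the Gaussian argument of Baouendi and Treves, which we
carry out in full for continuous functions on a $C^1$ graph.

\section{Outline of Proof}
Put $t=\re\zeta=(x,u)\in\mathbb{R}^n$. We regard $h$ as a function of
$(t,v)\in\mathbb{R}^n\times\mathbb{R}^m$ and parametrize $M$ by
\[
H(t,v)=t+i\bigl(h(t,v),\,v\bigr).
\]
Let $B_r$ be the closed Euclidean ball of radius $r$ about the origin
of $\mathbb{R}^n\times\mathbb{R}^m$. We first choose coordinates
(Section~\ref{sec:scale}) in which
\begin{equation}\label{eq:flat}
K\subset H(B_1),\qquad
|h(q)-h(q')|\leq\tfrac12|q-q'|\quad\text{for all }q,q'\in B_5.
\end{equation}
In these coordinates we take $K'=H(B_5)$.

Let $f$ be continuous and CR near $K'$. Fix a smooth function
$\chi:\mathbb{R}^n\to[0,1]$ with support in $\{|t|<4\}$ and equal to
$1$ for $|t|\leq3$. For $\epsilon>0$, $p\in\mathbb{C}^n$ and $|v|<2$,
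set
\begin{align*}
E_\epsilon(\zeta)&=\pi^{-n/2}\epsilon^{-n}
 \exp\bigl(-(\zeta_1^2+\cdots+\zeta_n^2)/\epsilon^2\bigr),\\
G_\epsilon(p,v)&=\int_{|t|<4}\chi(t)\,f(H(t,v))\,
 E_\epsilon\bigl(H(t,v)-p\bigr)\,dt.
\end{align*}
All the points $(t,v)$ occurring here lie in $B_5$, so the integral
is defined. It is continuous in $v$ and entire in $p$.

For $p=H(t_0,v_0)\in K$, the integral $G_\epsilon(p,v_0)$ over the
slice through $p$ tends to $f(p)$ as $\epsilon\to0$
(Section~\ref{sec:identity}), and its difference from
$G_\epsilon(p,0)$ tends to zero (Section~\ref{sec:slice}). Both limits
are uniform on $K$, so the functions $G_\epsilon(\,\cdot\,,0)$ are
the required approximants.

\section{Rescaling the Graph}\label{sec:scale}

\begin{lemma}\label{lem:scale}
There are positive numbers $r_0,\ldots,r_d$, depending only on $M$
and $K$, such that in the coordinates
$(z_1/r_1,\ldots,z_d/r_d,\,w/r_0)$ the manifold $M$ is a Bloom-Graham
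model graph satisfying \eqref{eq:flat}.
\end{lemma}

\begin{proof}
Choose $r_0>0$ with $K\subset H(B_{r_0})$. For $j=1,\ldots,d$ in
turn, put
\[
g_j(x,w)=h_j(r_1x_1,\ldots,r_{j-1}x_{j-1},\,r_0w),\qquad
r_j=r_0+2d\max_{B_5}|\nabla g_j|.
\]
This is not circular, because $g_j$ involves only
$r_0,\ldots,r_{j-1}$. In the new coordinates $M$ has the equations
$y_j=g_j(x,w)/r_j$. Each of the $d$ functions $g_j/r_j$ has gradient
of length at most $1/(2d)$ on the convex set $B_5$, which gives the
Lipschitz bound in \eqref{eq:flat}. The inclusion in \eqref{eq:flat}
holds because $r_j\geq r_0$ for every $j$.
\end{proof}

A complex linear change of coordinates preserves both CR functions
and entire functions, so we assume \eqref{eq:flat} from now on. For
$(t,v),(t_0,v_0)\in B_5$, the vector $\zeta=H(t,v)-H(t_0,v_0)$ then
satisfies
\begin{align*}
\re(\zeta_1^2+\cdots+\zeta_n^2)
 &=|t-t_0|^2-|v-v_0|^2-|h(t,v)-h(t_0,v_0)|^2\\
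 &\geq\tfrac34|t-t_0|^2-\tfrac54|v-v_0|^2.
\end{align*}
This gives the only kernel estimate we need:
\begin{equation}\label{eq:kernel}
\bigl|E_\epsilon\bigl(H(t,v)-H(t_0,v_0)\bigr)\bigr|
\leq\epsilon^{-n}
\exp\Bigl(\frac{5|v-v_0|^2-3|t-t_0|^2}{4\epsilon^2}\Bigr).
\end{equation}

\section{Recovering the Function}\label{sec:identity}

\begin{lemma}\label{lem:identity}
As $\epsilon\to0$, we have $G_\epsilon(p,v_0)\to f(p)$ uniformly for
$p=H(t_0,v_0)\in K$.
\end{lemma}

\begin{proof}
The substitution $t=t_0+\epsilon s$ turns $G_\epsilon(p,v_0)$ into
\[
\int_{\mathbb{R}^n}\chi(t_0+\epsilon s)\,f(H(t_0+\epsilon s,v_0))\,
E_1\Bigl(\frac{H(t_0+\epsilon s,v_0)-H(t_0,v_0)}{\epsilon}\Bigr)\,ds,
\]
the integrand being zero when $|t_0+\epsilon s|\geq4$. The difference
quotient equals
$\int_0^1D_tH(t_0+\lambda\epsilon s,v_0)s\,d\lambda$. Hence, for each
$s$, the integrand extends to a continuous function of
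$(\epsilon,p)\in[0,1]\times K$. By \eqref{eq:kernel} its modulus is
at most $e^{-3|s|^2/4}\max_{K'}|f|$. By dominated convergence the
integral is continuous on the compact set $[0,1]\times K$. It
therefore converges uniformly on $K$ to its value at $\epsilon=0$,
which is $f(p)$ times
\[
\int_{\mathbb{R}^n}E_1\bigl(D_tH(t_0,v_0)s\bigr)\,ds
=\pi^{-n/2}\int_{\mathbb{R}^n}
\prod_{j\leq d}e^{-(s_j+i\ell_j(s))^2}\prod_{j>d}e^{-s_j^2}\,ds.
\]
Here $\ell_j(s)=D_th_j(t_0,v_0)s$ does not involve $s_j,\ldots,s_d$.
The integral converges absolutely, so we may integrate in
$s_d,s_{d-1},\ldots,s_1$, in that order, and then in the other
variables. At each step the variable of integration occurs in just
one of the remaining factors, and that factor contributes
$\int_{\mathbb{R}}e^{-(\sigma+ic)^2}d\sigma=\sqrt{\pi}$, whatever the
real number $c$ may be. So the displayed expression equals $1$.
\end{proof}

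\section{Moving the Slice}\label{sec:slice}
So far $f$ has only had to be continuous. The CR equations now show
that $G_\epsilon(p,v)$ is almost independent of $v$.

\begin{lemma}\label{lem:slice}
There is a constant $C$ such that, for all $p=H(t_0,v_0)\in K$ and
all $\epsilon>0$,
\[
|G_\epsilon(p,v_0)-G_\epsilon(p,0)|
\leq C\epsilon^{-n}e^{-1/\epsilon^2}.
\]
\end{lemma}

Together, Lemmas \ref{lem:identity} and \ref{lem:slice} show that the
entire functions $G_{1/\nu}(\,\cdot\,,0)$, $\nu=1,2,\ldots$, converge
to $f$ uniformly on $K$, which is Theorem~\ref{thm:main}.

\begin{proof}
When the $u$ variables are listed before the $x$ variables, the
matrix $D_tH$ is triangular with ones on the diagonal, so its
determinant is $1$. For $1\leq k\leq m$ we can therefore choose the
sign of the $(n,m-1)$-form
\[
\omega_k=\pm\,d\zeta_1\wedge\cdots\wedge d\zeta_n\wedge
\bigwedge_{l\neq k}dv_l
\]
so that $H^*(dv_k\wedge\omega_k)=dt\wedge dv$. Write also
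$H^*(d\chi\wedge\omega_k)=b_k(t,v)\,dt\wedge dv$. The function $b_k$
is continuous, and it vanishes unless $3\leq|t|\leq4$.

Let $\phi(v)$ be smooth with compact support in $\{|v|<2\}$, and put
\[
\psi=\phi(v)\chi(t)E_\epsilon(\zeta-p)\,\omega_k.
\]
This is a smooth $(n,m-1)$-form on $\mathbb{C}^n$, and
$M\cap\supp\psi\subset K'$. The form $\omega_k$ is closed, and its
wedge product with each $d\zeta_j$, and with each $dv_l$ for
$l\neq k$, is zero. Since $E_\epsilon$ is holomorphic, it follows that
\[
\overline{\partial}\psi=d\psi=E_\epsilon(\zeta-p)
\Bigl(\chi\frac{\partial\phi}{\partial v_k}\,dv_k+\phi\,d\chi\Bigr)
\wedge\omega_k.
\]
Pulled back by $H$, equation \eqref{eq:CR} thus reads
\[
\int G_\epsilon(p,v)\frac{\partial\phi}{\partial v_k}(v)\,dv
+\int J_k(v)\phi(v)\,dv=0,
\]
where
\[
J_k(v)=\int_{3\leq|t|\leq4}b_k(t,v)\,f(H(t,v))\,
E_\epsilon\bigl(H(t,v)-p\bigr)\,dt.
\]
In other words, $\partial G_\epsilon(p,v)/\partial v_k=J_k(v)$ as
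distributions on $\{|v|<2\}$. Since $G_\epsilon(p,\cdot\,)$ and all
the $J_k$ are continuous, $G_\epsilon(p,\cdot\,)$ is of class $C^1$,
with gradient $(J_1,\ldots,J_m)$.

Now let $v$ lie on the segment from $0$ to $v_0$. As
$(t_0,v_0)\in B_1$, we have $|v-v_0|\leq1$, while $|t-t_0|\geq2$
throughout the integral defining $J_k$. The exponent in
\eqref{eq:kernel} is then at most
$(5-12)/(4\epsilon^2)<-1/\epsilon^2$. Since $b_k$ and $f\circ H$ are
bounded on $B_5$, we get
$|J_k(v)|\leq C'\epsilon^{-n}e^{-1/\epsilon^2}$, with $C'$
independent of $p$, $v$ and $\epsilon$. Integrating the gradient
along the segment proves the lemma.
\end{proof}

\begin{remark}
Nonisotropic dilations are a standard device in CR geometry. In the
original coordinates our kernel is a Gaussian with a separate weight
for each $z_j$, and such weights already appear in the quadratic part
of the exponent in \cite{BJ}, as does the observation that
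$\det D_tH=1$. There, however, the cutoff function has the same radius
in every direction, and this radius is chosen after the kernel. The
kernel is accordingly estimated along whole unbounded slices, which
is the purpose of the terms of high degree and of the growth
hypothesis. Lemma~\ref{lem:scale} stretches the cutoff function
together with the kernel, one variable at a time, so that only the
values of $h$ on a compact set are ever used.
\end{remark}

\end{document}
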